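# A stabilized cut finite element method of arbitrary order for multidimensional shock fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose and analyze a space-time cut finite element method for systems of conservation laws in two and three space dimensions whose solution contains a shock. The front is an unknown and cuts freely through a fixed mesh. The discrete states and front minimize the Galerkin residual, the Rankine–Hugoniot residual and a sum of continuous interior and ghost penalties. For uniformly stable shocks in the sense of Majda and elements of degree $k\ge d$, we prove that every minimizer converges with order $k+\frac12$. The estimate holds in $L^2$ up to the shock, in $H^1$ for the front and in $L^1$ globally, independently of the cuts. It covers the Euler equations of an ideal gas with shocks of any strength. For $k\ge d+1$, one linear solve per refinement level gives the same rate.

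## 1. Introduction

Shocks limit the accuracy of simulations of compressible flow. A shock-capturing scheme spreads the discontinuity over a few cells, and for systems the resulting error is carried downstream. Schemes of high formal order are then typically only first order accurate behind the shock [11].

A remedy is to make the position of the shock an unknown. Implicit shock tracking methods determine the flow and the discontinuity together by minimizing a residual. They were introduced on moving meshes by Zahr and Persson [25] and by Corrigan, Kercher and Kessler [10]; see also [26] and the space-time method in [22]. Vandergrift and Kummer [24] developed a version on cut cells. Computations with these methods show high-order convergence in the presence of shocks.

The available analysis does not explain these observations. Sun and Fode [23] estimated the error of a high-order front tracking scheme for a scalar equation in one dimension, and [8, 15] contain further estimates for scalar shocks. Rates for systems with shocks are classical in one dimension, but they are of low order [2]. For the multidimensional Euler equations, the strong convergence theory in [13] assumes a Lipschitz solution. Cut finite element methods (CutFEM) with a solution-dependent boundary were recently analyzed in [6, 14], for problems without shocks. We know of no proof that a numerical method converges with order higher than one to a shock solution of a multidimensional system.

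In the present work we give such a proof, for every order. The rate is $h^{k+1/2}$, which is the classical rate of the discontinuous Galerkin method for smooth linear transport on general meshes [17]. The shock may be curved and strong, and we do not assume that the discrete solution is bounded or close to the exact one.

The main obstacle is the nature of Majda's stability estimate [18]. It is obtained with a pseudodifferential symmetrizer, so no finite element test function is available to reproduce it. We instead apply it to the error itself, which requires control of the strong residual on the cut domains. For this we use the idea of Massing, Schott and Wall [20], who combined the continuous interior penalty (CIP) method [5] with ghost penalties [3] for the Oseen problem. They test with an Oswald average of the residual, control the averaging error by the jump penalties, and use the ghost penalties to pass from the physical domain to whole cut elements. Applied to the nonlinear residual, this argument leads to order $k$. We gain the remaining half order by mollifying the error on an intermediate scale.

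Several other ingredients come from earlier work. Minimizing a stabilized dual norm of the residual is Burman's primal-dual method [4]. Jump penalties are used as a regularization in unique continuation [7]. Our interpolant uses the weighted patch projections of Carstensen [9], and the treatment of normal derivatives is a form of partial hypoellipticity [16]. Levenberg–Marquardt steps are used for shock tracking in [26].

Section 2 states the problem, and Section 3 presents the method and the main results. Section 4 applies them to gas dynamics. Section 5 collects auxiliary inequalities. Sections 6 and 7 contain the stability and error analysis, and Section 8 concludes.

### 1.1. Basic Notation

Let $d\in\{2,3\}$ and $\Sigma=(0,T)\times\mathbb T^{d-1}$. We write $y=(y_0,\dots,y_{d-1})\in\Sigma$ with $y_0=t$, and $x\in\mathbb R$ for the remaining space variable. We set $\partial_j=\partial/\partial y_j$ for $j<d$ and $\partial_d=\partial_x$. The symbol $\nabla$ includes the time derivative.

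The norms of $L^2(G)$, $H^i(G)$ and $W^{i,\infty}(G)$ are $\|\cdot\|_G$, $\|\cdot\|_{i,G}$ and $\|\cdot\|_{i,\infty,G}$, and $|\cdot|_{i,G}$ is the $H^i$ seminorm. We put $\|q\|_{G;\gamma}=\|e^{-\gamma t}q\|_G$. The domain is omitted when it is clear. For a function $\chi$ on $\Sigma$ we write $w|_\chi(y)=w(y,\chi(y))$, and $[w]=w^+-w^-$.

The constant in $a\lesssim b$ may depend on the fluxes, the exact solution, the degree $k$ and the mesh regularity. It does not depend on the mesh size $h$ or on the position of the front in the mesh. Throughout, $h$ is sufficiently small and
$$\delta:=h^{k+1/2}.$$

## 2. The Shock Front Problem

Let $f_0(w)=w$, let $f_1,\dots,f_d\in C^\infty(\mathbb R^m;\mathbb R^m)$, and let $A_j=f_j'$. For $\zeta\in\mathbb R^d$ define
$$\operatorname{div}f(w)=\sum_{j=0}^d\partial_jf_j(w),\qquad A(w,\zeta)=A_d(w)-\sum_{j<d}\zeta_jA_j(w),$$
$$b(w^+,w^-,\zeta)=[f_d(w)]-\sum_{j<d}\zeta_j[f_j(w)].$$
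The problem is to find two states $u^\pm$ and a front $x=\varphi(y)$ such that
$$\operatorname{div}f(u^\pm)=0\ \text{ for }\pm(x-\varphi)>0,\qquad b(u^+|_\varphi,u^-|_\varphi,\nabla\varphi)=0,\tag{2.1}$$
with initial values $u_0^\pm$ and $\varphi_0$. We make three assumptions.

**S1.** Problem (2.1) has a solution with $\varphi\in C^\infty(\overline\Sigma)$ and $u^\pm\in C^\infty(\overline\Sigma\times\mathbb R)$. For some $\ell>0$ we have $|\varphi|<\ell$ on $\overline\Sigma$, and $u^\pm$ equals a constant $u^\pm_\infty$ for $\pm x\ge\ell$.

Each state is thus extended smoothly across the front. We may assume that it agrees at $t=0$ with any given smooth extension of $u_0^\pm$. To arrange this, add the discrepancy at $t=0$, evaluated at $x-\varphi+\varphi_0$.

Let $\Omega^\pm=\Sigma\times\mathbb R_\pm$ and $\Omega=\Omega^+\cup\Omega^-$. Put $\hat u^\pm(y,x)=u^\pm(y,x+\varphi(y))$ and $\mathsf A^\pm=A(\hat u^\pm,\nabla\varphi)$. For $v=v^\pm$ on $\Omega^\pm$ and $\psi$ on $\Sigma$, define
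$$Lv=\sum_{j<d}A_j(\hat u)\partial_jv+\mathsf A\,\partial_xv,\qquad B(v,\psi)=\Bigl([\mathsf Av]-\sum_{j<d}\partial_j\psi\,[f_j(\hat u)]\Bigr)\Big|_{x=0}.$$
By (2.1), $L\hat u=0$. Let $\Omega_\tau$ and $\Sigma_\tau$ be the parts of $\Omega$ and $\Sigma$ where $t<\tau$. A norm of $v$ over $\Sigma_\tau$ refers to both traces at $x=0$.

**S2.** The matrices $\mathsf A^\pm$ are invertible at $x=0$.

We fix $x_0>0$ such that they are invertible for $|x|\le3x_0$. We also fix a smooth cutoff $\vartheta(x)$, equal to $1$ for $|x|\le x_0$ and to $0$ for $|x|\ge2x_0$.

**S3.** There are $C_0,\gamma_0\ge1$ such that
$$\gamma\|v\|^2_{\Omega_\tau;\gamma}+\|v\|^2_{\Sigma_\tau;\gamma}+\|\nabla\psi\|^2_{\Sigma_\tau;\gamma}\le C_0\bigl(\gamma^{-1}\|Lv\|^2_{\Omega_\tau;\gamma}+\|B(v,\psi)\|^2_{\Sigma_\tau;\gamma}\bigr)\tag{2.2}$$
for all $\gamma\ge\gamma_0$, all $\tau\le T$, and all Lipschitz $v^\pm,\psi$ that have bounded support and vanish at $t=0$.

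Assumptions S2 and S3 hold for uniformly stable shocks; see Section 4.

## 3. A Cut Finite Element Method for Shock Fronts

### 3.1. Meshes and Cut Finite Element Spaces

Let $D=\Sigma\times(-\ell-2,\ell+2)$. We use conforming, shape-regular, quasi-uniform simplicial meshes of $D$ and of $\Sigma$. Both have size $h$ and are periodic in $y_1,\dots,y_{d-1}$. They need not be related to each other or to the shock.

Let $k\ge d$. The space $V_h$ consists of the continuous $\mathbb R^m$-valued piecewise polynomials of degree $k$ on $D$. The space $Y_h$ consists of the continuous piecewise polynomials of degree $k+1$ on $\Sigma$. In both cases $I_h$ denotes Lagrange interpolation.

Let $\mathcal W_h$ be the affine space of triples $W=(w^+,w^-,\chi)\in V_h\times V_h\times Y_h$ such that

- $w^\pm=u_0^\pm$ and $\chi=\varphi_0$ at the Lagrange nodes with $t=0$;
- $w^\pm=u^\pm_\infty$ at the Lagrange nodes with $\pm x\ge\ell+1$.

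We extend $w^\pm$ by $u^\pm_\infty$ for $\pm x>\ell+2$. The admissible set is $\mathcal A_h=\{W\in\mathcal W_h:|\chi|\le\ell\}$. A front $\chi$ cuts $D$ into the two domains
$$Q^\pm(\chi)=\{(y,x)\in D:\pm(x-\chi(y))>0\}.$$

### 3.2. The Stabilized Formulation

For a finite element function $q$ of degree $p$, set
$$j_h(q)^2=\sum_F\sum_{i=1}^p h^{2i+1}\|[\![\partial_n^iq]\!]\|_F^2,$$
where $F$ runs over the interior facets and $[\![\cdot]\!]$ is the jump across $F$. We define
$$|w|_s^2=h^{-1}j_h(w)^2\quad(w\in V_h),\qquad|\chi|_s^2=h^{-3}j_h(\chi)^2\quad(\chi\in Y_h).$$
In $|w|_s$, the term $i=1$ is the CIP stabilization and the other terms have the form of higher-order ghost penalties. They act on all facets, so they do not depend on the front.

Residuals are measured by
$$\|r\|_{*,Q}=\sup_{z_h\in V_h\setminus\{0\}}\frac{(r,z_h)_Q}{|\!|\!|z_h|\!|\!|},\qquad|\!|\!|z_h|\!|\!|^2=\|z_h\|_D^2+|z_h|_s^2.$$
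Evaluating this quantity takes one solve with a fixed symmetric positive definite matrix.

The method is to minimize over $\mathcal A_h$ the functional
$$\mathcal J_h(W)=\sum_\pm\Bigl(\|\operatorname{div}f(w^\pm)\|^2_{*,Q^\pm(\chi)}+|w^\pm|_s^2\Bigr)+\|b(w^+|_\chi,w^-|_\chi,\nabla\chi)\|_\Sigma^2+|\chi|_s^2.\tag{3.1}$$
All integrals are assumed to be exact.

### 3.3. A Linearized Formulation

Let $U^0=(u^{0,+},u^{0,-},\varphi^0)$ be an approximation from a coarser mesh. For $W\in\mathcal W_h$, put
$$e=w-u^0,\qquad\xi=\chi-\varphi^0,\qquad a=u^0|_{\varphi^0},\qquad\dot a=e|_{\varphi^0}+\xi\,(\partial_xu^0)|_{\varphi^0},$$
where $\partial_xu^0$ is the derivative from the right. We obtain $\mathcal J_h^0$ from (3.1) by three changes. The domains $Q^\pm(\chi)$ are replaced by $Q^\pm(\varphi^0)$. The flux $f_j(w)$ is replaced by $f_j(u^0)+A_j(u^0)e$. The Rankine–Hugoniot residual is replaced by
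$$b^0=b(a^+,a^-,\nabla\varphi^0)+[A(a,\nabla\varphi^0)\dot a]-\sum_{j<d}\partial_j\xi\,[f_j(a)].$$

The linearized method is to minimize $\mathcal J_h^0+\mathcal P_h$ over $\mathcal W_h$, where
$$\mathcal P_h(W)=h^{1/4}\Bigl(\sum_\pm\|e^\pm\|^2_{Q^\pm(\varphi^0)}+\|\xi\|_{1,\Sigma}^2\Bigr).$$
A function $w\in V_h$ with $|w|_s=0$ is a polynomial, so it vanishes if it vanishes on an open set. This quadratic functional is therefore strictly convex, and its minimizer solves one linear system.

### 3.4. Summary of the Error Estimates

For a triple $U_h=(u_h^+,u_h^-,\varphi_h)$, let $u_h$ equal $u_h^\pm$ on $Q^\pm(\varphi_h)$. Likewise let $u=u^\pm$ on $Q^\pm(\varphi)$.

**Theorem 3.1.** *Assume S1–S3 and $k\ge d$.*

*(i) There is a constant $\Lambda_*$ such that, for small $h$, the functional $\mathcal J_h$ attains its minimum on $\mathcal A_h$ and this minimum is at most $\Lambda_*^2h^{2k+1}$.*

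*(ii) For every $\Lambda$ there are $C,h_0>0$ with the following property. If $h\le h_0$ and $U_h\in\mathcal A_h$ satisfies*
$$\mathcal J_h(U_h)\le\Lambda^2h^{2k+1},\tag{3.2}$$
*then*
$$\sum_\pm\|u^\pm-u_h^\pm\|_{Q^\pm(\varphi_h)}+\|\varphi-\varphi_h\|_{1,\Sigma}+\|u-u_h\|_{L^1(D)}\le Ch^{k+1/2}.\tag{3.3}$$

In particular, every minimizer satisfies (3.3). An exact minimizer is not required, and the left side of (3.2) is computable.

**Theorem 3.2.** *Assume S1–S3 and $k\ge d+1$. For every $\Lambda$ there is $h_1>0$ with the following property. Let $h\le h_1$ and $h\le H\le2h$, and let $U^0\in\mathcal A_H$ satisfy $\mathcal J_H(U^0)\le\Lambda^2H^{2k+1}$. Then the minimizer $U_h$ of $\mathcal J_h^0+\mathcal P_h$ belongs to $\mathcal A_h$, and*
$$\mathcal J_h(U_h)\le(\Lambda_*+3)^2h^{2k+1}.$$

Taking $\Lambda\ge\Lambda_*+3$, we can iterate Theorem 3.2. The nonlinear problem then has to be solved on one sufficiently fine initial mesh only. Each further level needs one linear solve and satisfies (3.3) with a common constant.

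## 4. Application to Gas Dynamics

We use the following result of Majda [18]; see also [21, Sections 2 and 3] and [1, Chapter 12].

> Suppose that the system is Friedrichs symmetrizable with characteristics of constant multiplicity. Suppose that at every point of the front the frozen planar discontinuity is a Lax shock satisfying the uniform stability condition. Let $(y_1,\dots,y_{d-1})$ range over $\mathbb R^{d-1}$, let the coefficients be Lipschitz with values in a compact set of such states at $x=0$, and let $\mathsf A^\pm$ be bounded and uniformly invertible. Then (2.2) holds.

These references prove the weighted estimate on the whole time axis, together with existence and causality. The estimate on $(0,\tau)$ follows by cutting off the data at $t=\tau$.

Two routine steps give S3 in our setting. First, for periodic functions, multiply by a cutoff of width $n$ in $y_1,\dots,y_{d-1}$, divide the estimate by $n^{d-1}$, and let $n\to\infty$. The commutators vanish in the limit.

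Second, $\mathsf A^\pm$ need only be invertible near the front. Apply the quoted result to $(\vartheta v,\psi)$, with the coefficients frozen in $x$ for $|x|>3x_0$. Apply the energy estimate for symmetrizable systems to $(1-\vartheta)v$. The commutator $\vartheta'\mathsf Av$ is absorbed for large $\gamma$. Finally, S2 is part of the Lax conditions.

The Euler equations of an ideal polytropic gas are symmetrizable with constant multiplicities, and all their Lax shocks are uniformly stable [18], [1, Chapter 15]. Their fluxes are defined for positive density and temperature. We extend them smoothly to $\mathbb R^m$ without changing them near the range of the solution.

**Corollary 4.1.** *Theorems 3.1 and 3.2 hold for the full Euler equations of an ideal polytropic gas in two and three space dimensions, for every solution as in S1 whose front is a Lax shock.*

For compatible data, shock front solutions exist on short time intervals [19]. In the corollary, $T$ may be any time up to which the solution persists.

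## 5. Useful Inequalities and Interpolation Estimates

### 5.1. Extension and Trace Inequalities

Let $I'\subset I$ be intervals with $\lambda\le|I'|\le|I|\le c\lambda$. Taylor's formula and scaling give, for $i\ge1$,
$$\|q\|_I\lesssim\|q\|_{I'}+\lambda^i\|q^{(i)}\|_I,\tag{5.1}$$
$$\|q\|_{L^\infty(I)}\lesssim\lambda^{-1/2}\|q\|_I+\lambda^{1/2}\|q'\|_I.\tag{5.2}$$
We apply these along coordinate lines and integrate in the other variables. We also use the standard inverse estimates. In particular,
$$|\!|\!|z_h|\!|\!|\lesssim h^{-1/2}\|z_h\|_D\qquad(z_h\in V_h).\tag{5.3}$$

### 5.2. The Oswald Interpolant

Let $\Pi_h:L^2(D)^m\to V_h$ be the elementwise $L^2$ projection followed by averaging at the Lagrange nodes. Its local stability and approximation properties [12], together with the trace inequality, give
$$\|q-\Pi_hq\|_D\lesssim h^i|q|_{i,D}\quad(0\le i\le k+1),\qquad|\Pi_hq|_s\lesssim\delta|q|_{k+1,D}.\tag{5.4}$$

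### 5.3. The Role of the Jump Penalties

The penalties measure the distance from a finite element function to a smooth one.

**Lemma 5.1.** *Let $q$ be a continuous finite element function of degree $p$ on $D$ or $\Sigma$, and let $n$ be the dimension of this domain. There is a smooth function $\tilde q$ such that, in elementwise norms,*
$$h^i|q-\tilde q|_i+h^{i+n/2}\|\nabla^i(q-\tilde q)\|_{L^\infty}\lesssim j_h(q),\qquad0\le i\le p+1.\tag{5.5}$$
*Moreover, $\tilde q=q$ at each point in whose $Ch$-neighborhood $q$ is constant.*

**Proof.** Take a smooth partition of unity $\{\beta_a\}$ subordinate to balls $B_a$ of radius $h$ with bounded overlap, such that $|\nabla^i\beta_a|\lesssim h^{-i}$. The elements meeting $B_a$ are bounded in number. They are connected through facets, because the part of $B_a$ inside the domain is convex. Let $p_a$ be the polynomial that represents $q$ on one of them, and set $\tilde q=\sum_a\beta_ap_a$.

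Let $p,p'$ be the polynomials on the two sides of a facet $F$. Expand $p-p'$ in the normal direction. The coefficient of order zero vanishes, and the others are the jumps of the normal derivatives. On a ball of radius $Ch$ around $F$, scaling therefore gives
$$h^{i+n/2}|\nabla^i(p-p')|\lesssim\Bigl(\sum_{l\ge1}h^{2l+1}\|[\![\partial_n^lq]\!]\|_F^2\Bigr)^{1/2}.$$
Summing along chains of elements bounds $q-p_a$ on $B_a$ by the jumps near $B_a$. The claims follow from $q-\tilde q=\sum_a\beta_a(q-p_a)$, the product rule and the bounded overlap. ∎

The elementwise derivatives of $q$ of order $p+1$ vanish. Hence, for $w\in V_h$,
$$\|w-\tilde w\|+h|w-\tilde w|_1\lesssim h^{1/2}|w|_s,\qquad|\tilde w|_{k+1}\lesssim\delta^{-1}|w|_s,\qquad\|\tilde w\|_{k+1}\lesssim\delta^{-1}|\!|\!|w|\!|\!|.\tag{5.6}$$

## 6. Stability Properties

In this section and in Section 7.2, $U_h\in\mathcal A_h$ satisfies (3.2), and constants may depend on $\Lambda$. We proceed in three steps: we bound $U_h$, recover its strong residual, and derive an error estimate of order $k$.

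**Lemma 6.1.** *Let $\tilde u^\pm$ and $\tilde\varphi$ be the functions assigned to $u_h^\pm$ and $\varphi_h$ by Lemma 5.1. Then*
$$\|\tilde u^\pm\|_{k+1,D}+\|\tilde\varphi\|_{k+2,\Sigma}+\|u_h^\pm\|_{1,\infty,D}+\|\varphi_h\|_{1,\infty,\Sigma}\lesssim1,$$
$$\|u_h^\pm-\tilde u^\pm\|_D+h\|u_h^\pm-\tilde u^\pm\|_{1,D}+\|\varphi_h-\tilde\varphi\|_{1,\Sigma}\lesssim h^{k+1}.$$

**Proof.** By (3.2), $j_h(u_h^\pm)\lesssim h^{k+1}$ and $j_h(\varphi_h)\lesssim h^{k+2}$. Thus (5.5) gives the second estimate and bounds $|\tilde u^\pm|_{k+1}$ and $|\tilde\varphi|_{k+2}$.

We have $\tilde u^\pm=u^\pm_\infty$ for $\pm x\ge\ell+\frac32$, and $\|\tilde\varphi\|\lesssim1$ because $|\varphi_h|\le\ell$. So the full Sobolev norms are bounded. Since $k>(d+1)/2$, the Sobolev embedding and the $L^\infty$ part of (5.5) give the Lipschitz bounds. ∎

The next lemma is the nonlinear counterpart of the residual estimates in [20].

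**Lemma 6.2.** *Let $r^\pm=\operatorname{div}f(u_h^\pm)$ and $Q^\pm=Q^\pm(\varphi_h)$. Then*
$$\|r^\pm\|_{Q^\pm}\lesssim h^k,\tag{6.1}$$
$$|(r^\pm,q)_{Q^\pm}|\lesssim\delta\bigl(\|q\|_D+\delta|q|_{k+1,D}\bigr)\quad\text{for all }q\in H^{k+1}(D)^m.\tag{6.2}$$

**Proof.** We treat the plus side and omit the sign.

**Estimate (6.1).** Let $\tilde r=\operatorname{div}f(\tilde u)$. Composition with smooth functions maps bounded sets of $H^{k+1}(D)$ to bounded sets. Hence Lemma 6.1 gives $\|\tilde r\|_{k,D}\lesssim1$ and $\|r-\tilde r\|_D\lesssim h^k$. By (5.4),
$$\|r-\Pi_hr\|_D\lesssim h^k.$$
Let $Q^*$ be the union of the elements that meet $Q$. Let $z_h\in V_h$ agree with $\Pi_hr$ at the nodes of these elements and vanish at all other nodes.

Since $\varphi_h$ is uniformly Lipschitz, $Q^*\subset\{x>\varphi_h-Ch\}$. Applying (5.1) to $\tilde r$ in the variable $x$, with $i=k$, yields
$$\|z_h\|_D\lesssim\|\Pi_hr\|_{Q^*}\lesssim\|\tilde r\|_{Q^*}+h^k\lesssim\|\tilde r\|_Q+h^k\lesssim\|r\|_Q+h^k.$$
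Now (3.2) and (5.3) give
$$\|r\|_Q^2=(r,z_h)_Q+(r,r-\Pi_hr)_Q\lesssim\delta h^{-1/2}\|z_h\|_D+h^k\|r\|_Q\lesssim h^k\bigl(\|r\|_Q+h^k\bigr),$$
which proves (6.1).

**Estimate (6.2).** By (3.2), (6.1) and (5.4),
$$|(r,q)_Q|\le|(r,\Pi_hq)_Q|+\|r\|_Q\|q-\Pi_hq\|_D\lesssim\delta\bigl(\|q\|+\delta|q|_{k+1}\bigr)+h^{2k+1}|q|_{k+1}.$$
Since $h^{2k+1}=\delta^2$, this is (6.2). ∎

We next straighten the discrete front. On $\Omega^\pm$, put
$$\hat u_h(y,x)=u_h^\pm(y,x+\varphi_h(y)),\qquad R(y,x)=r^\pm(y,x+\varphi_h(y)).$$
This change of variables is bi-Lipschitz and preserves measure, so $\|R\|_\Omega\lesssim h^k$.

To remove the initial errors, fix a smooth function $\theta$ with $\theta(0)=1$ and $\theta=0$ on $[1,\infty)$. Set
$$v_\flat=\theta(t/h)(\hat u_h-\hat u)|_{t=0},\qquad\psi_\flat=\theta(t/h)(\varphi_h-\varphi)|_{t=0},$$
$$v=\hat u_h-\hat u-v_\flat,\qquad\psi=\varphi_h-\varphi-\psi_\flat.$$
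The discrete initial values are Lagrange interpolants. Therefore
$$|v_\flat|+h|\nabla v_\flat|+|\psi_\flat|+|\nabla\psi_\flat|\lesssim h^{k+1}.\tag{6.3}$$
The functions $v^\pm$ and $\psi$ are uniformly Lipschitz and vanish at $t=0$. Moreover, $v$ and $\nabla\hat u_h$ vanish for $|x|\ge2\ell+2$. Integration by parts in $t$ gives
$$\gamma\|\psi\|_{\Sigma_\tau;\gamma}\le\|\partial_t\psi\|_{\Sigma_\tau;\gamma}.\tag{6.4}$$

**Lemma 6.3.** *We have $Lv=R+E$ and $B(v,\psi)=G$, where, uniformly in $\gamma\ge1$ and $\tau\le T$,*
$$\|E\|_{\Omega_\tau;\gamma}\lesssim\|v\|_{\Omega_\tau;\gamma}+\|\nabla\psi\|_{\Sigma_\tau;\gamma}+\delta,\tag{6.5}$$
$$\|G\|_{\Sigma_\tau;\gamma}\lesssim\mu(\tau)\bigl(\|v\|_{\Sigma_\tau;\gamma}+\|\nabla\psi\|_{\Sigma_\tau;\gamma}\bigr)+\delta.\tag{6.6}$$
*Here $\mu(\tau)=\max_\pm\max_{\overline{\Sigma}_\tau}|v^\pm(\cdot,0)|$.*

**Proof.** Let $L_h$ be the operator $L$ with $(\hat u,\varphi)$ replaced by $(\hat u_h,\varphi_h)$. The chain rule gives $L_h\hat u_h=R$. Since $L\hat u=0$, we obtain
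$$E=(L-L_h)\hat u_h-Lv_\flat.$$
The first term is bounded by $C(|\hat u_h-\hat u|+|\nabla(\varphi_h-\varphi)|)|\nabla\hat u_h|$, and $\nabla\hat u_h$ is bounded with bounded support. The second term is $O(h^k)$ and supported in $t\le h$, so its norm is $O(\delta)$. This proves (6.5).

The function $b$ is affine in $\zeta$. Taylor expansion at the exact solution and (6.3) therefore give, at $x=0$,
$$|G|\lesssim|b(\hat u_h^+,\hat u_h^-,\nabla\varphi_h)|+|v|\bigl(|v|+|\nabla\psi|\bigr)+h^{k+1},$$
where $|v|=|v^+|+|v^-|$. Together with (3.2), this proves (6.6). ∎

**Proposition 6.4.** *We have*
$$\|v\|_\Omega+\|v\|_\Sigma+\|\nabla\psi\|_\Sigma\lesssim h^k,\qquad\|G\|_\Sigma\lesssim\delta,\qquad\|\varphi_h-\varphi\|_{L^\infty}\lesssim h^{3/2}.\tag{6.7}$$

**Proof.** Insert Lemma 6.3 into (2.2). Fix $\gamma$ large and $\mu_0>0$ small, both independent of $h$. If $\mu(\tau)\le\mu_0$, all terms in $v$ and $\psi$ on the right can be absorbed. Hence
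$$\|v\|_{\Omega_\tau}+\|v\|_{\Sigma_\tau}+\|\nabla\psi\|_{\Sigma_\tau}\lesssim h^k,\tag{6.8}$$
with a constant independent of $\tau$.

Extend the traces of $v$ by zero to $t<0$. They remain uniformly Lipschitz. One of them has modulus $\mu(\tau)$ at some point of $\overline\Sigma_\tau$. It then has modulus at least $\mu(\tau)/2$ on the half of a ball of radius $c\mu(\tau)$ that lies in the past of this point. By (6.8),
$$\mu(\tau)^{d+2}\lesssim h^{2k}.$$
Since $2k\ge d+2$, we have shown that $\mu(\tau)\le\mu_0$ implies $\mu(\tau)\lesssim h$.

The function $\mu$ is continuous and $\mu(0)=0$. For small $h$, it follows that $\mu(T)\lesssim h$ and that (6.8) holds with $\tau=T$. Then (6.6) gives $\|G\|_\Sigma\lesssim\delta$.

Finally, (6.3), (6.4) and (6.8) give $\|\varphi_h-I_h\varphi\|_{1,\Sigma}\lesssim h^k$. The embedding $H^1(\Sigma)\subset L^6(\Sigma)$ and an inverse estimate yield
$$\|\varphi_h-I_h\varphi\|_{L^\infty}\lesssim h^{k-d/6}\le h^{3/2}.\qquad∎$$

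## 7. A Priori Error Estimates

We first bound the minimum of $\mathcal J_h$. We then improve Proposition 6.4 by half an order, and finally treat the linearized method.

### 7.1. Consistency Error Estimates

**Lemma 7.1.** *There is $W^*=(w^+,w^-,I_h\varphi)\in\mathcal A_h$ such that $\mathcal J_h(W^*)\lesssim\delta^2$ and*
$$|w^\pm-u^\pm|+h|\nabla(w^\pm-u^\pm)|\lesssim h^{k+1}\quad\text{in }D.\tag{7.1}$$

**Proof.** We treat the plus side. Put $Q=Q^+(I_h\varphi)$ and $\eta_0=I_hu^+-u^+$. Let $\lambda_a$ be the piecewise linear hat function of a vertex $a$. Call $a$ *inner* if the support of $\lambda_a$ lies in $Q\cap\{x<\ell+1\}$.

For an inner vertex, define the vector polynomial $p_a$ of degree $k-1$ by
$$(\lambda_a(\eta_0-p_a),q)_D=0\quad\text{for all polynomials $q$ of degree at most }k-1.\tag{7.2}$$
By scaling, $|p_a|\lesssim h^{k+1}$ on the support of $\lambda_a$. Set
$$w=I_hu^+-\sum_{a\text{ inner}}\lambda_ap_a\in V_h.$$
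The correction does not change the prescribed nodal values. Interpolation and inverse estimates give (7.1) and $|w|_s+|I_h\varphi|_s\lesssim\delta$. Since $\|I_h\varphi-\varphi\|_{1,\infty}\lesssim h^{k+1}$, the Rankine–Hugoniot residual of $W^*$ is $O(h^{k+1})$.

It remains to bound $(\operatorname{div}f(w),z_h)_Q$ for $z_h\in V_h$. Write $w-u^+=\eta_1+\eta_2$, where
$$\eta_1=\sum_{a\text{ inner}}\lambda_a(\eta_0-p_a),\qquad\eta_2=\sum_{a\text{ not inner}}\lambda_a\eta_0.$$
Let $\mathcal Dz=\sum_{j=0}^dA_j(u^+)^{\mathsf T}\partial_jz$. Subtract $\operatorname{div}f(u^+)$, which is $O(h^{k+2})$ on $Q$, and integrate by parts.

By (7.1), (5.2) and an inverse estimate, the boundary terms are at most $Ch^{k+1}h^{-1/2}\|z_h\|_D$. The quadratic remainder of $f_j(w)-f_j(u^+)$ contributes at most $Ch^{2k+1}\|z_h\|_D$. Hence
$$|(\operatorname{div}f(w),z_h)_Q|\lesssim\delta\|z_h\|_D+\underbrace{|(\eta_1,\mathcal Dz_h)_Q|}_{I}+\underbrace{|(\eta_2,\mathcal Dz_h)_Q|}_{II}.$$

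**Term I.** The function $\eta_1$ is supported in $Q$. Let $\tilde z$ be the function assigned to $z_h$ by Lemma 5.1. By (5.6),
$$|(\eta_1,\mathcal D(z_h-\tilde z))_Q|\lesssim h^{k+1}h^{-1/2}|z_h|_s=\delta|z_h|_s.$$
By (7.2), we may subtract a polynomial of degree $k-1$ from $\mathcal D\tilde z$ on each vertex patch. The Bramble–Hilbert lemma and (5.6) give
$$|(\eta_1,\mathcal D\tilde z)_Q|\lesssim h^{k+1}h^k\|\tilde z\|_{k+1}\lesssim\delta|\!|\!|z_h|\!|\!|.$$

**Term II.** The function $\eta_0$ vanishes for $x\ge\ell+h$. Within $Q$, the function $\eta_2$ is therefore supported at distance $O(h)$ from the front or from $\{t=0\}\cup\{t=T\}$. This set has measure $O(h)$. Thus $\|\eta_2\|_Q\lesssim h^{k+3/2}$, and an inverse estimate gives $II\lesssim\delta\|z_h\|_D$. ∎

**Proof of Theorem 3.1(i).** The functional $\mathcal J_h$ is continuous on the closed, finite-dimensional set $\mathcal A_h$. Its sublevel sets are bounded, because $|\chi|\le\ell$ and $|\cdot|_s$ is a norm on the functions in $V_h$ that vanish on a fixed open set. So a minimizer exists. We choose $\Lambda_*$ such that $\mathcal J_h(W^*)\le\Lambda_*^2\delta^2$. ∎

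### 7.2. The Error Estimate

We work on the intermediate scale
$$\varepsilon=\delta^{1/(k+1)},\qquad\text{for which}\quad h\le\varepsilon\le h^{1/2}\quad\text{and}\quad\varepsilon h^k\le\delta.$$
On this scale the residual is half an order smaller than in (6.1). To state this, define
$$\|Z\|_{(\varepsilon)}=\sum_{|\alpha|\le k+1}\varepsilon^{|\alpha|}\|\partial^\alpha Z\|_{\Sigma\times\mathbb R}.$$

**Lemma 7.2.** *For all $Z\in H^{k+1}(\Sigma\times\mathbb R)^m$,*
$$|(R,Z)_{\Omega^\pm}|\lesssim\delta\|Z\|_{(\varepsilon)}.\tag{7.3}$$

**Proof.** Let $q(y,x)=Z(y,x-\varphi(y))$. Since $\varphi$ is smooth, $\|q\|_D+\delta|q|_{k+1,D}\lesssim\|Z\|_{(\varepsilon)}$. Changing variables gives
$$|(R,Z)_{\Omega^\pm}|\le|(r^\pm,q)_{Q^\pm}|+\|r^\pm\|_{Q^\pm}\|\varphi_h-\varphi\|_{L^\infty}\|\partial_xZ\|.$$
We bound the first term by (6.2). By (6.1) and (6.7), the second is at most $Ch^{k+3/2}\varepsilon^{-1}\|Z\|_{(\varepsilon)}\le C\delta\|Z\|_{(\varepsilon)}$. ∎

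Fix $\kappa\in C_c^\infty(0,1)$ with $\int\kappa=1$ and $\int s^i\kappa(s)\,ds=0$ for $1\le i\le k$. Let $J$ be convolution in $y$ with $\varepsilon^{-d}\prod_j\kappa(y_j/\varepsilon)$. Let $N$ be convolution in $x$ with $\varepsilon^{-1}\kappa(x/\varepsilon)$. Functions are extended by zero to $t<0$. The operator $J$ uses only past values, and $N$ moves supports to the right.

For the rest of this subsection, $\gamma_0\le\gamma\le1/\varepsilon$, and all hidden constants are independent of $\gamma$. We write $\|\cdot\|_{;\gamma}$ for weighted norms with $\tau=T$.

**Lemma 7.3.** *Let $K=J$ or $K=NJ$.*

*(a) Let $c$ be a Lipschitz matrix function, and let $\partial_j$ be a direction in which $K$ convolves. For Lipschitz $q$ with bounded support that vanishes at $t=0$,*
$$\|[c,K]q\|_{;\gamma}\lesssim\varepsilon\|q\|_{;\gamma},\qquad\|[c\,\partial_j,K]q\|_{;\gamma}\lesssim\|q\|_{;\gamma},$$
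*where the brackets denote commutators.*

*(b) If $q=q_1+q_2$ with $q_1\in H^{k+1}$, then*
$$\|q\|_{;\gamma}\lesssim\|Kq\|_{;\gamma}+\|q_2\|_{;\gamma}+\delta\|q_1\|_{k+1}.$$

**Proof.** A convolution whose kernel is supported in $t\ge0$ is bounded in $\|\cdot\|_{;\gamma}$ by the $L^1$ norm of the kernel. In particular, $K$ is uniformly bounded.

Let $K_\varepsilon$ be the kernel of $K$. The two commutators have the kernels $(c(X)-c(X'))K_\varepsilon(X-X')$ and
$$(c(X)-c(X'))\,\partial_jK_\varepsilon(X-X')+K_\varepsilon(X-X')\,\partial_jc(X').$$
Since $|X-X'|\lesssim\varepsilon$ on their supports, (a) follows. This is Friedrichs' lemma.

The operator $K$ reproduces polynomials of degree $k$. On $\{t>\varepsilon\}$, Taylor's formula thus gives $\|q_1-Kq_1\|\lesssim\varepsilon^{k+1}\|q_1\|_{k+1}=\delta\|q_1\|_{k+1}$. As $Kq_1=Kq-Kq_2$, this bounds $q_1$ on $\{t>\varepsilon\}$ by the right side of (b).

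On $\{t<\varepsilon\}$ we apply (5.1) to $q_1$, with $I=(0,2\varepsilon)$, $I'=(\varepsilon,2\varepsilon)$ and $i=k+1$. The weight lies between $e^{-2}$ and $1$ on $I$, so (b) follows. ∎

**Proof of Theorem 3.1(ii).** Put
$$\mathcal E=\|v\|_{\Omega;\gamma}+\|\nabla\psi\|_{\Sigma;\gamma},\qquad v_1=\vartheta v,\qquad v_2=(1-\vartheta)v.$$
We construct regularized functions $v_1^\varepsilon$ and $v_2^\varepsilon$ to which (2.2) can be applied without loss. We describe the construction on $\Omega^+$. On $\Omega^-$ the kernels in $x$ are reflected.

**Step 1: away from the front.** Set $v_2^\varepsilon=NJv_2$. This function vanishes near $x=0$, and
$$Lv_2^\varepsilon=NJ\bigl((1-\vartheta)R\bigr)+NJ\bigl((1-\vartheta)E-\vartheta'\mathsf Av\bigr)+[L,NJ]v_2.$$
For $Y\in L^2(\Sigma\times\mathbb R)$, extended by zero in time, we have $\|(NJ)^*Y\|_{(\varepsilon)}\lesssim\|Y\|$. By duality and (7.3), the first term on the right has norm $O(\delta)$. By (6.5) and Lemma 7.3(a),
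$$\|Lv_2^\varepsilon\|_{;\gamma}\lesssim\mathcal E+\delta.\tag{7.4}$$

**Step 2: a corrector near the front.** Mollifying $v_1$ in $x$ would disturb the boundary condition. We therefore mollify in $y$ only and use the equation for the normal direction.

On $0\le x\le3x_0$, let
$$\hat L=\mathsf A^{-1}L=\partial_x+\sum_{j<d}\hat A_j\partial_j,\qquad\hat A_j=\mathsf A^{-1}A_j(\hat u).$$
Then $\hat Lv_1=\rho+E_1$, where $\rho=\vartheta\mathsf A^{-1}R$ and $\|E_1\|_{;\gamma}\lesssim\mathcal E+\delta$. Extend $\rho$ by zero to $x<0$. By (6.1) and (7.3),
$$\|\rho\|\lesssim h^k,\qquad|(\rho,Z)|\lesssim\delta\|Z\|_{(\varepsilon)}.\tag{7.5}$$

Let $\kappa_1=\pi_k-\kappa*\pi_k$, where $\pi_k(s)=\max(s,0)^k/k!$. The moment conditions show that $\kappa_1$ is supported in $[0,1]$. Let $N_1$ be convolution in $x$ with $\varepsilon^k\kappa_1(x/\varepsilon)$. Then
$$\partial_x^{k+1}N_1=I-N,\qquad\|\partial_x^iN_1\|_{L^2\to L^2}\lesssim\varepsilon^{k+1-i}\quad(0\le i\le k+1).\tag{7.6}$$

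Set $\sigma=N_1J\rho$. It is supported in $\{t\ge0,\ 0\le x\le3x_0\}$. Since $\rho$ is bounded, all derivatives $\partial_y^\alpha\partial_x^i\sigma$ with $i\le k+1$ are bounded for fixed $h$. Those with $i\le k$ are therefore Lipschitz and vanish at $x=0$ and at $t=0$.

We claim that
$$\|\partial_y^\alpha\partial_x^i\sigma\|\lesssim\delta\quad(|\alpha|+i\le k),\qquad\|\partial_y^\alpha\sigma\|\lesssim\delta\quad(|\alpha|\le k+1).\tag{7.7}$$
For the first bound, (7.5) and (7.6) give $\varepsilon^{k+1-i-|\alpha|}h^k\le\varepsilon h^k\le\delta$. For the second, (7.6) gives
$$\|(\partial_y^\alpha N_1J)^*Y\|_{(\varepsilon)}\lesssim\varepsilon^{k+1-|\alpha|}\|Y\|\le\|Y\|,$$
and we use the second estimate in (7.5). The same duality argument shows that $\|NJ\rho\|\lesssim\delta$.

Next we divide $\partial_x^{k+1}$ by $\hat L$. There are differential operators $P$ and $P_0$ with smooth matrix coefficients on $0\le x\le3x_0$ such that
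$$\partial_x^{k+1}=\hat LP+P_0.\tag{7.8}$$
Here $P$ has order at most $k$, while $P_0$ has order at most $k+1$ and contains no $x$-derivatives. Indeed, for $i\ge1$, the operator $c\,\partial_y^\alpha\partial_x^i$ differs from $\hat L\circ(c\,\partial_y^\alpha\partial_x^{i-1})$ by terms that have fewer $x$-derivatives and no higher total order. Induction on $i$ gives (7.8).

Define $v_1^\varepsilon=Jv_1-P\sigma$. By (7.6) and (7.8), $\hat LP\sigma=(I-N)J\rho-P_0\sigma$. Consequently
$$\hat Lv_1^\varepsilon=NJ\rho+P_0\sigma+JE_1+[\hat L,J]v_1.$$
The commutator contains only $y$-derivatives, since $\partial_x$ commutes with $J$. Lemma 7.3(a) and (7.7) now yield
$$\|Lv_1^\varepsilon\|_{;\gamma}\lesssim\mathcal E+\delta,\qquad\|v_1^\varepsilon-Jv_1\|\lesssim\delta.\tag{7.9}$$

**Step 3: the stability estimate.** At $x=0$ we have $v_1^\varepsilon=Jv$. Also $\nabla J\psi=J\nabla\psi$. By Lemma 7.3(a) and (6.7),
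$$\|B(v_1^\varepsilon,J\psi)\|_{\Sigma;\gamma}\lesssim\|G\|_\Sigma+\varepsilon\bigl(\|v\|_\Sigma+\|\nabla\psi\|_\Sigma\bigr)\lesssim\delta.$$
The pairs $(v_1^\varepsilon,J\psi)$ and $(v_2^\varepsilon,0)$ are Lipschitz, have bounded support and vanish at $t=0$. We apply (2.2) to each and use (7.4) and (7.9). This gives
$$\|Jv_1\|_{;\gamma}+\|NJv_2\|_{;\gamma}+\|J\nabla\psi\|_{;\gamma}\lesssim\gamma^{-1/2}\mathcal E+\delta.\tag{7.10}$$

**Step 4: removing the mollifiers.** Write
$$\nabla\psi=\nabla(\tilde\varphi-\varphi)+\nabla(\varphi_h-\tilde\varphi-\psi_\flat).$$
By Lemma 6.1 and (6.3), the first term is bounded in $H^{k+1}$ and the second is $O(\delta)$ in $L^2$. Lemma 7.3(b) gives
$$\|\nabla\psi\|_{;\gamma}\lesssim\|J\nabla\psi\|_{;\gamma}+\delta.$$

Similarly, $\tilde v(y,x)=(\tilde u^\pm-u^\pm)(y,x+\varphi)$ is bounded in $H^{k+1}(\Omega^\pm)$, and
$$v-\tilde v=u_h^\pm(y,x+\varphi_h)-u_h^\pm(y,x+\varphi)+(u_h^\pm-\tilde u^\pm)(y,x+\varphi)-v_\flat.$$
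Lemma 6.1, (6.3) and (6.4) give $\|v-\tilde v\|_{;\gamma}\lesssim\|\nabla\psi\|_{;\gamma}+\delta$. Applying Lemma 7.3(b) to $v_1$ and to $v_2$, we obtain
$$\|v\|_{;\gamma}\lesssim\|Jv_1\|_{;\gamma}+\|NJv_2\|_{;\gamma}+\|\nabla\psi\|_{;\gamma}+\delta.$$
Together with (7.10), these bounds show that $\mathcal E\lesssim\gamma^{-1/2}\mathcal E+\delta$. We now fix $\gamma$ large, independently of $h$. For small $h$ we have $\gamma\le1/\varepsilon$, and hence $\mathcal E\lesssim\delta$.

**Step 5: conclusion.** By (6.3) and (6.4),
$$\|\hat u_h-\hat u\|_\Omega+\|\varphi_h-\varphi\|_{1,\Sigma}\lesssim\delta.$$
The function $(u_h^\pm-u^\pm)(y,x+\varphi_h)$ differs from $\hat u_h-\hat u$ by $O(|\varphi_h-\varphi|)$ on a bounded set. This gives the $L^2$ bounds in (3.3).

The region between the two fronts has measure $\|\varphi_h-\varphi\|_{L^1}\lesssim\delta$, and $u$ and $u_h$ are bounded there. This gives the $L^1$ bound. ∎

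### 7.3. Estimates for the Linearized Method

Let $k\ge d+1$. In this subsection, hidden constants do not depend on $\Lambda$ or on the number $M\ge1$ below. Put $\omega^\pm=\{(y,x)\in D:\pm(x-\varphi)>-h\}$. A triple $(w^+,w^-,\chi)$ is called *$M$-close* if
$$\|w^\pm-u^\pm\|_{\omega^\pm}+h|w^\pm-u^\pm|_{1,\omega^\pm}+\|\chi-\varphi\|_{1,\Sigma}\le M\delta,$$
$$\|w^\pm-u^\pm\|_{1,\infty,\omega^\pm}\le Mh,\qquad\|\chi-\varphi\|_{1,\infty,\Sigma}\le Mh^2.$$

**Lemma 7.4.** *If $W\in\mathcal W_h$ satisfies*
$$\|w^\pm-u^\pm\|_{D\cap\{\pm(x-\varphi)>h\}}+|w^\pm|_s+\|\chi-\varphi\|_{1,\Sigma}\le M\delta,$$
*then $W$ is $CM$-close.*

**Proof.** Apply (5.1) in $x$ to $\tilde w^\pm-u^\pm$, with $i=k+1$, and use (5.6). This bounds the $L^2$ norm of $w^\pm-u^\pm$ by $CM\delta$ on the union of the elements meeting $\omega^\pm$.

The remaining bounds follow from inverse estimates for $w^\pm-I_hu^\pm$ and $\chi-I_h\varphi$. Indeed, $k\ge d+1$ implies $h^{-1-(d+1)/2}\delta\le h$ and $h^{-d/2}\delta\le h^2$. ∎

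**Lemma 7.5.** *Let $U^0$ and $W\in\mathcal W_h$ be $M$-close with $M=h^{-1/6}$. Then $W\in\mathcal A_h$ and, for small $h$,*
$$|\mathcal J_h(W)^{1/2}-\mathcal J_h^0(W)^{1/2}|\le\delta.$$

**Proof.** Both fronts lie in the strip $|x-\varphi|<h$. In particular, $|\chi|\le\ell$. By the triangle inequality, it suffices to estimate the effect of the three changes made in Section 3.3.

**The flux.** The two volume residuals differ by
$$\sum_j\bigl(A_j(w)-A_j(u^0)\bigr)\partial_je+\sum_j\bigl(A_j(w)-A_j(u^0)-A_j'(u^0)e\bigr)\partial_ju^0.$$
This is $O(|e||\nabla e|+|e|^2)$. Its norm on $Q^\pm(\varphi^0)$ is therefore at most $CM^2h\delta$.

**The domain.** In the strip we have $|\operatorname{div}f(w^\pm)|\lesssim Mh$, because $\operatorname{div}f(u^\pm)$ vanishes at $x=\varphi$. By (5.2) and an inverse estimate, the integral of $|\operatorname{div}f(w^\pm)||z_h|$ between the two fronts is at most
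$$CMh\,\|\xi\|_\Sigma\,h^{-1/2}\|z_h\|_D\lesssim M^2h^{1/2}\delta\,\|z_h\|_D.$$

**The front condition.** We have
$$|w|_\chi-a-\dot a|=\Bigl|\int_{\varphi^0}^{\chi}\bigl(\partial_xw-(\partial_xu^0)|_{\varphi^0}\bigr)\,dx\Bigr|\lesssim Mh|\xi|.$$
Moreover, $w|_\chi-a$ is $O(Mh)$ pointwise. By (5.2), it is $O(Mh^{-1/2}\delta)$ in $L^2(\Sigma)$. Taylor expansion of $b$ then gives
$$\|b(w^+|_\chi,w^-|_\chi,\nabla\chi)-b^0\|_\Sigma\lesssim M^2h^{1/2}\delta.$$

All three contributions are $O(h^{1/6}\delta)$, which proves the lemma. ∎

**Proof of Theorem 3.2.** Apply Theorem 3.1(ii), (6.7) and Lemma 7.4 on the mesh of size $H$. Since $h\le H\le2h$, they show that $U^0$ is $C(\Lambda)$-close at level $h$. The triple $W^*$ of Lemma 7.1 is $C$-close.

For small $h$, Lemma 7.5 therefore applies to $W^*$, and $\mathcal P_h(W^*)\le C(\Lambda)h^{1/4}\delta^2\le\delta^2$. The minimizer $U_h$ thus satisfies
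$$\bigl(\mathcal J_h^0(U_h)+\mathcal P_h(U_h)\bigr)^{1/2}\le\mathcal J_h^0(W^*)^{1/2}+\mathcal P_h(W^*)^{1/2}\le(\Lambda_*+2)\delta.$$
It follows that $|u_h^\pm|_s\lesssim\delta$ and
$$\|u_h^\pm-u^{0,\pm}\|_{Q^\pm(\varphi^0)}+\|\varphi_h-\varphi^0\|_{1,\Sigma}\lesssim h^{-1/8}\delta.$$
By Lemma 7.4, $U_h$ is $Ch^{-1/8}$-close for small $h$, and hence $h^{-1/6}$-close. Lemma 7.5 now gives $U_h\in\mathcal A_h$ and $\mathcal J_h(U_h)^{1/2}\le(\Lambda_*+3)\delta$. ∎

## 8. Conclusions

We have proved that a residual-minimizing cut finite element method converges with order $k+\frac12$ to multidimensional solutions containing a uniformly stable shock. The result includes strong curved shocks in an ideal gas. The jump penalties bound the discrete solution, control its strong residual on cut elements, and justify the mollification that yields the last half order. Beyond an initial mesh, the rate is attained with linear solves only.

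The analysis concerns a single smooth front given as a graph, and it assumes exact integration. The method couples all time levels, the thresholds $h_0$ and $h_1$ are not quantified, and we report no computations. We do not claim convergence of the particular schemes in [10, 24, 25]. Shock formation, shock interaction and a time-marching version of the method remain open.

## References

1. S. Benzoni-Gavage, D. Serre, *Multidimensional Hyperbolic Partial Differential Equations*, Oxford University Press, 2007.
2. A. Bressan, A. Marson, Error bounds for a deterministic version of the Glimm scheme, Arch. Ration. Mech. Anal. 142 (1998).
3. E. Burman, Ghost penalty, C. R. Math. 348 (2010).
4. E. Burman, Stabilized finite element methods for nonsymmetric, noncoercive, and ill-posed problems. Part II: Hyperbolic equations, SIAM J. Sci. Comput. 36 (2014).
5. E. Burman, M. A. Fernández, P. Hansbo, Continuous interior penalty finite element method for Oseen's equations, SIAM J. Numer. Anal. 44 (2006).
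6. E. Burman, B. Li, CutFEM for bulk PDE-driven boundary motion described by a level-set function, arXiv:2611.37506.
7. E. Burman, M. Nechita, L. Oksanen, Optimal approximation of unique continuation, Found. Comput. Math. 25 (2025).
8. J. Cao, B. Li, H. Li, A neural network method for scalar conservation laws with convergence rates for shock waves, arXiv:2604.27458.
9. C. Carstensen, Quasi-interpolation and a posteriori error analysis in finite element methods, M2AN 33 (1999).
10. A. Corrigan, A. Kercher, D. Kessler, A moving discontinuous Galerkin finite element method for flows with interfaces, Int. J. Numer. Methods Fluids 89 (2019).
11. B. Engquist, B. Sjögreen, The convergence rate of finite difference schemes in the presence of shocks, SIAM J. Numer. Anal. 35 (1998).
12. A. Ern, J.-L. Guermond, Finite element quasi-interpolation and best approximation, ESAIM Math. Model. Numer. Anal. 51 (2017).
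13. E. Feireisl, M. Lukáčová-Medviďová, H. Mizerová, B. She, *Numerical Analysis of Compressible Fluid Flows*, Springer, 2021.
14. M. A. Fernández, B. Li, M. A. Olshanskii, Convergence of a CutFEM for fluid–structure interaction with a deforming interface, arXiv:2608.08140.
15. J. Giesselmann, S. G. Krupa, Theory of shifts, shocks, and the intimate connections to $L^2$-type a posteriori error analysis of numerical schemes for hyperbolic problems, arXiv:2306.06538.
16. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985, Appendix B.
17. C. Johnson, J. Pitkäranta, An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation, Math. Comp. 46 (1986).
18. A. Majda, The stability of multidimensional shock fronts, Mem. Amer. Math. Soc. 275 (1983).
19. A. Majda, The existence of multidimensional shock fronts, Mem. Amer. Math. Soc. 281 (1983).
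20. A. Massing, B. Schott, W. A. Wall, A stabilized Nitsche cut finite element method for the Oseen problem, arXiv:1611.02895.
21. G. Métivier, Stability of multidimensional shocks, in: *Advances in the Theory of Shock Waves*, Birkhäuser, 2001.
22. C. J. Naudet, M. J. Zahr, A space-time high-order implicit shock tracking method for shock-dominated unsteady flows, J. Comput. Phys. 501 (2024).
23. T. Sun, A. Fode, A discontinuous Galerkin–front tracking scheme and its optimal² error estimation, arXiv:1312.2519.
24. J. Vandergrift, F. Kummer, An extended discontinuous Galerkin shock tracking method, arXiv:2311.16699.
25. M. J. Zahr, P.-O. Persson, An optimization-based approach for high-order accurate discretization of conservation laws with discontinuous solutions, J. Comput. Phys. 365 (2018).
26. M. J. Zahr, A. Shi, P.-O. Persson, Implicit shock tracking using an optimization-based high-order discontinuous Galerkin method, J. Comput. Phys. 410 (2020).
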